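# A Short Proof of the Linear Kernel for Vertex Splitting to Pathwidth at most 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pathwidth-One Vertex Splitting (POVS) is the problem of reaching pathwidth at most 1 with at most $k$ vertex splits, where only prescribed vertices may be split. Baumann, Pfretzschner, and Rutter proved that POVS has a kernel with $16k$ vertices, computable in linear time, and that it can be solved in time $O((6k+12)^k\cdot m)$. We give a short proof that needs only the definition of pathwidth. It treats a solution as an ordering of the edges and uses three local reduction rules. The resulting kernel has $14k$ vertices, and the running time becomes $O(2^{12k}k^2+m)$. The same rules yield their results on vertex explosions, with a kernel of $14k^2+14k$ instead of $16k^2+16k$ vertices.

## 1 Introduction

A graph can be drawn on two layers without crossings exactly if its pathwidth is at most 1. Other graphs can be drawn in this way if some vertices are shown more than once. A *vertex split* replaces a vertex by two copies and hands each of its edges to one of them. A *vertex explosion* gives each edge at the vertex a copy of its own.

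Ahmed et al. [1] found a kernel of size $O(k^6)$ for explosions on one side of a bipartite graph and asked about splits. Baumann et al. [2] answered this question by studying the following more general problems, in which copies of vertices of $S$ again belong to $S$.

> **Pathwidth-One Vertex Splitting (POVS)**
> **Input:** A graph $G$, a set $S\subseteq V(G)$, and an integer $k\ge1$.
> **Question:** Do at most $k$ splits of vertices of $S$ suffice to reach pathwidth at most 1?

> **Pathwidth-One Vertex Explosion (POVE)**
> **Input:** A graph $G$, a set $S\subseteq V(G)$, and an integer $k\ge1$.
> **Question:** Do at most $k$ explosions of vertices of $S$ suffice to reach pathwidth at most 1?

Their main result is that, on graphs with $m$ edges, POVS has a kernel with $16k$ vertices and an $O((6k+12)^k\cdot m)$-time algorithm. For POVE they obtain a kernel with $16k^2+16k$ vertices and an $O(4^k\cdot m)$-time algorithm. Both kernels take $O(m)$ time.

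Liu, Xiao, Huang, and Wang later improved the running time for POVS to $O((3k+11)^k\cdot m)$; we know their work only from the account in [3]. Firbas et al. [3] adapted the kernel of [2] to the one-sided bipartite case and solved that case in time $O(2^{17k}k^7+(n+m)^2)$. Tsur [9] solved POVE in time $3^k n^{O(1)}$ through a reduction to Co-Path Packing.

The kernels of [2] rest on six structural reduction rules. The hardest step shortens certain paths to two vertices, using an exchange argument on cycles and a spanning forest of an auxiliary graph. The rules are proved safe for explosions and then again for splits, with the help of forbidden-subgraph results of Philip et al. [8].

Our proof avoids this work through two changes. First, we describe the solutions of both problems by edge orderings, so that each rule is proved safe once, by moving or inserting an edge. Second, we delete a pendant vertex under a much weaker condition. This removes dangling paths and strips long paths of their pendant vertices. We can then afford to leave three vertices on each path, and the hardest step is no longer needed.

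In Section 3, we obtain a kernel for POVS with $14k$ vertices and an algorithm with running time $O(2^{12k}k^2+m)$. In Section 4, we derive both results for POVE. The separate results of [2] on other target classes are not considered here.

Several ingredients are borrowed. The potential $\mu$, its two upper bounds, the plan of bounding the kernel in terms of $\mu$, and the branching and high-degree rules for POVE are from [2]. Our first rule extends a rule of Philip et al. [8]. The other two are easy cases of reductions discussed in [2]. Edge orderings are also classical. Minimizing their gaps is consecutive block minimization [6] for the incidence matrix, and it is closely related to Hamiltonicity of line graphs [4] and to the total interval number [7]. Finally, Firbas et al. [3] already treat the one-sided case as an ordering problem and run a Held–Karp dynamic program [5] on a kernel.

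## 2 Preliminaries

Graphs are simple. As in [2], we discard isolated vertices, so a graph with $m$ edges has $n\le 2m$ vertices. A *path decomposition* is a sequence of vertex sets, called *bags*, such that every edge lies in a bag and the bags containing any given vertex are consecutive. A graph has *pathwidth at most 1* if it has such a decomposition with bags of size at most 2.

A vertex of degree 1 is *pendant*. Following [2], we write $\deg^*(v)$ for the number of non-pendant neighbors of $v$ and define the *potentials*
$$\mu(v)=\max(\deg^*(v)-2,\,0),\qquad \mu(G)=\sum_{v\in V(G)}\mu(v).$$
We call $v$ a *hub* if $\deg^*(v)\ge3$.

An *ordering* of $G$ is a linear order $\pi$ of its edges. A *block* of a vertex $v$ is a maximal run of consecutive edges that all contain $v$. Between two successive blocks of $v$ lies a *gap* of $v$. Let $g_\pi(v)$ be the number of gaps of $v$, and let
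$$g(\pi)=\sum_{v\in V(G)} g_\pi(v),\qquad W_\pi=\{v: g_\pi(v)>0\}.$$
The ordering is *admissible* if $W_\pi\subseteq S$. Reversing $\pi$ changes none of these quantities. We use two immediate facts, the second of which holds because distinct edges share at most one vertex.

* **(F1)** Deleting an edge from an ordering does not increase the number of gaps of any vertex.
* **(F2)** If an edge $uv$ is neither first nor last in its block of $u$, then it forms a block of $v$ on its own.

**Proposition 1.**

(a) *An instance $(G,S,k)$ of POVS is a yes-instance if and only if $G$ has an admissible ordering $\pi$ with $g(\pi)\le k$.*

(b) *Exploding a set $W$ yields pathwidth at most 1 if and only if $G$ has an ordering $\pi$ with $W_\pi\subseteq W$. Thus POVE asks for an admissible ordering with $|W_\pi|\le k$.*

*Proof.* An ordering without gaps is a path decomposition whose bags are the edges. Conversely, given a path decomposition with bags of size at most 2, keep one bag for each edge and discard the others. This leaves an ordering without gaps. Hence a graph has pathwidth at most 1 exactly if it has an ordering without gaps.

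Splits and explosions preserve the edges, so we may identify the orderings of $G$ with those of the modified graph. Suppose that $\pi$ has no gaps in the modified graph. If a vertex $v$ of $G$ has become $t$ vertices, then its edges form a union of $t$ intervals of $\pi$, so $g_\pi(v)\le t-1$. This gives both forward implications.

Conversely, let $\pi$ be an ordering of $G$. With $g_\pi(v)$ splits we can replace $v$ by one copy per block, and doing so for every $v$ removes all gaps. Exploding a superset of $W_\pi$ also removes all gaps. ∎

During reductions we allow $k=0$ and reject as soon as $k<0$. To *reject* means to output a trivial no-instance, such as a triangle with $S=\emptyset$ and $k=1$. Vertices removed from $G$ are also removed from $S$.

## 3 FPT Algorithms for Pathwidth-One Vertex Splitting

We first construct the kernel and then solve it by dynamic programming.

### 3.1 Linear Kernel

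The following three rules are safe for both POVS and POVE. For the first two, we transfer admissible orderings in both directions without increasing $g(\pi)$ or $|W_\pi|$, which suffices by Proposition 1.

**Reduction Rule 1.** *Let $p$ be a pendant vertex with neighbor $v$. If $v$ has a neighbor $a\ne p$ that is not a hub, delete $p$.*

*Proof of Safeness.* One direction is (F1). For the other, take an ordering of $G-p$ and let $f=va$.

We first move $f$ to an end of its block of $a$. If it is not there already, then the two ends of this block are two further edges at $a$. In $G$, the vertex $v$ is non-pendant and $\deg^*(a)\le2$, so one of these edges is $aq$ with $q$ pendant. Swap $f$ and $aq$. Only $q$ and $v$ now occupy different positions. The vertex $q$ cannot have a gap, while $v$ loses a block by (F2) and gains at most one. So no vertex gains a gap.

After reversing the ordering if necessary, $f$ is last in its block of $a$. The only block that can continue past $f$ is therefore a block of $v$. Inserting $vp$ directly after $f$ creates no gap. ∎

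**Reduction Rule 2.** *Let $a,y,z,b$ be a path of four distinct vertices of degree 2. Contract $yz$ into a new vertex $w$, and put $w$ into $S$ if and only if $y\in S$ or $z\in S$.*

*Proof of Safeness.* The new graph is simple because $a\neq b$. Given an admissible ordering of $G$, delete $yz$ and rename $y$ and $z$ to $w$. By (F1), no other vertex gains a gap. If neither $y$ nor $z$ had a gap, then $ay$ and $zb$ were both next to $yz$, so $w$ has no gap. Otherwise $w\in S$, and $w$ has at most one gap since its degree is 2.

Conversely, take an admissible ordering of the new graph. By symmetry, assume that $y\in S$ if $w\in S$, and rename $w$ to $y$. Let $f=yb$ and let $e$ be the other edge at $b$. Since $ay\ne e$, we may assume, after a reversal if necessary, that $ay$ is not directly after $f$ and $e$ is not directly before $f$. Replace $f$ by $yz,zb$, in this order. Then $z$ has no gap and no other vertex gains one. ∎

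**Reduction Rule 3.** *Delete any component that is a single edge. If a component is a triangle, reject if it contains no vertex of $S$; otherwise delete it and decrease $k$ by 1.*

*Proof of Safeness.* By (F1), restricting an ordering to each component and concatenating the results gives no vertex more gaps. Components can thus be treated separately. A single edge has no gap. An ordering of a triangle has exactly one gap, at the vertex shared by its first and last edge, and we are free to choose this vertex. ∎

We call an instance *reduced* if none of the rules applies.

**Lemma 1.** *Reduction Rules 1–3 preserve $\mu(G)$ and can be applied exhaustively in time $O(m)$.*

*Proof.* No rule removes or creates a hub. Indeed, $\deg^*$ changes at a surviving vertex only when Rule 1 makes $v$ pendant, and then it decreases at the non-hub $a$. Hence $\mu(G)$ is preserved.

Maintain for each vertex the number of its non-hub neighbors. Rule 1 applies to a pendant vertex exactly if the counter of its neighbor is at least 2. Counters never increase, so we can keep the pendant vertices in a queue and test each of them once. Next, use Rule 2 to shorten every maximal path or cycle of degree-2 vertices to at most three vertices. This does not make Rule 1 applicable again. Finally, apply Rule 3. Each phase takes linear time. ∎

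We now bound the size of a reduced instance by its potential.

**Lemma 2.** *A reduced instance satisfies $|E(G)|\le6\mu(G)$ and $|V(G)|\le7\mu(G)$.*

*Proof.* Since Rule 1 does not apply, we have the following property.

> $(*)$ A vertex with a pendant neighbor has no other non-hub neighbor.

In particular, a non-hub with two non-hub neighbors has no pendant neighbor and thus has degree exactly 2. Call an edge *free* if neither endpoint is a hub. It follows that a neighbor of a hub lies on at most one free edge.

We claim that every free edge $yz$ has an endpoint adjacent to a hub. Suppose not. By Rule 3, one endpoint, say $y$, has a second neighbor $a$. Then $y$ has degree 2, and $a$ and $z$ are non-pendant. So $z$ has a second neighbor $b$, and likewise $z$ has degree 2 and $b$ is non-pendant. The non-hubs $a$ and $b$ have no pendant neighbors by $(*)$, so they have degree 2 as well. Now Rule 2 applies if $a\ne b$, and Rule 3 applies if $a=b$. This proves the claim.

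Charge each free edge to a hub adjacent to one of its endpoints, and each other edge to a hub that it contains. A hub $v$ without pendant neighbors receives at most two edges per neighbor. A hub $v$ with a pendant neighbor receives, by $(*)$, no free edge and at most $\deg^*(v)+1$ other edges. In both cases its charge is at most
$$2\deg^*(v)=2\mu(v)+4\le6\mu(v).$$
Hence $|E(G)|\le6\mu(G)$. By the claim, every component contains a hub. There are thus at most $\mu(G)$ components, and $|V(G)|\le|E(G)|+\mu(G)\le7\mu(G)$. ∎

It remains to bound the potential of a yes-instance. The bound of [2] follows by double counting.

**Lemma 3.** *Every ordering $\pi$ of $G$ satisfies $\mu(G)\le2g(\pi)$.*

*Proof.* Each gap of a vertex is *bordered* by two edges: the last edge of the block before it and the first edge of the block after it.

For an edge $f=uv$ with non-pendant endpoints, let $s(f)\in\{0,1,2\}$ count the endpoints that have edges both before and after $f$. A hub $v$ is counted for all but at most two of its $\deg^*(v)$ such edges, so $\mu(G)\le\sum_f s(f)$.

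There are at least $s(f)$ sides of $f$ on which both $u$ and $v$ have a further edge. This is clear for $s(f)=2$, and for $s(f)=1$ it holds because the other endpoint is non-pendant. On each such side, the edge next to $f$ misses $u$ or $v$, so $f$ borders a gap on that side. Therefore $\sum_f s(f)\le2g(\pi)$. ∎

**Theorem 1.** *A kernel for POVS with at most $14k$ vertices and $12k$ edges can be computed in time $O(m)$.*

*Proof.* Reduce the instance by Lemma 1, and reject if $\mu(G)>2k$. This is safe by Proposition 1 and Lemma 3. Otherwise Lemma 2 gives both bounds. ∎

If the output must have a positive parameter, note that a reduced instance with $k=0$ can be replaced by a trivial one. For either problem, Lemmas 2 and 3 show that it is a yes-instance exactly if its graph is empty.

### 3.2 Dynamic Program

Since the kernel has few edges, we can find its best ordering by the method of Held and Karp [5].

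**Theorem 2.** *POVS can be decided in time $O(2^{12k}k^2+m)$, and hence in time $O((6k+12)^k\cdot m)$.*

*Proof.* Compute the kernel and let $E$ be its edge set, so $|E|\le12k$. If $E$ is empty, accept. For $e\in A\subseteq E$, let $D(A,e)$ be the minimum number of gaps in an admissible ordering of $A$ that ends with $e$, or $\infty$ if there is none.

Appending an edge $f\notin A$ to such an ordering creates one gap at each endpoint of $f$ that lies on an edge of $A$ but not on $e$. It creates no other gaps. Let $c(A,e,f)$ be the number of these endpoints if they all belong to $S$, and $\infty$ otherwise. Then $D(\{e\},e)=0$, and for nonempty $A$,
$$D(A\cup\{f\},f)=\min_{e\in A}\bigl(D(A,e)+c(A,e,f)\bigr).$$
The table can be filled in time $O(2^{|E|}|E|^2)$. By Proposition 1, we accept exactly if $\min_e D(E,e)$ is at most the parameter of the kernel.

The second bound follows because $2^{12k}k^2\le 2^{13k}\le(6k+12)^k$ for all but finitely many $k$. ∎

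## 4 FPT Algorithms for Pathwidth-One Vertex Explosion

Reduction Rules 1–3 and Lemmas 1 and 2 already cover explosions. The remaining steps follow [2] and need one observation.

**Lemma 4.** *Suppose that exploding $W$ yields pathwidth at most 1, and let $v\notin W$. Then at most two non-pendant neighbors of $v$ lie outside $W$. In particular, $\mu(v)\le|N(v)\cap W|$.*

*Proof.* Take an ordering $\pi$ with $W_\pi\subseteq W$. The edges at $v$ form a single block. If $u$ is non-pendant and $uv$ is neither first nor last in this block, then $u$ has a gap by (F2), so $u\in W$. ∎

### 4.1 Branching Algorithm

**Theorem 3.** *POVE can be decided in time $O(4^k\cdot m)$.*

*Proof.* If there is a hub, pick it together with three of its non-pendant neighbors. By Lemma 4, every solution contains one of these four vertices. For each of them that lies in $S$, explode it and recurse with parameter $k-1$; reject if none lies in $S$. If there is no hub, then $\mu(G)=0$, and by Lemmas 1 and 2 the rules either reject or leave the empty graph, in which case we accept. The search tree has $O(4^k)$ nodes. Each takes $O(m)$ time, since explosions preserve the number of edges. ∎

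### 4.2 Quadratic Kernel

**Theorem 4.** *A kernel for POVE with at most $14k^2+14k$ vertices can be computed in time $O(m)$.*

*Proof.* Throughout, $k$ denotes the input parameter. By Lemma 4, every solution of size at most $k$ contains $Z=\{v:\mu(v)>k\}$. Reject if $Z\not\subseteq S$ or $|Z|>k$. Otherwise explode $Z$ and lower the budget to $k-|Z|$. Explosions do not increase $\deg^*$, so every vertex of the resulting graph $G'$ has $\mu(v)\le k$ and $\deg^*(v)\le k+2$.

If the new instance has a solution $W$, then applying Lemma 4 to the hubs outside $W$ gives
$$\mu(G')\le\sum_{w\in W}\bigl(\mu(w)+\deg^*(w)\bigr)\le k(2k+2).$$
We therefore reject if $\mu(G')>2k^2+2k$. Otherwise Lemmas 1 and 2 yield an equivalent instance with at most $7\mu(G')\le14k^2+14k$ vertices. All steps take $O(m)$ time. ∎

## 5 Conclusion

In terms of edge orderings, POVS minimizes the number of gaps and POVE minimizes the number of vertices that have a gap. Three local rules then suffice for both kernels of Baumann et al., and a standard recurrence solves POVS in single-exponential time for arbitrary $G$ and $S$. The gain in running time is asymptotic, as the base $2^{12}$ is large, and it would be interesting to lower it. Lemma 2 is tight for the claw with every edge subdivided once, so a smaller kernel would need further rules or a count that uses more than the potential.
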